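\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\HF{\widehat{HF}}

\title[Floer simple manifolds with the same Turaev torsion]{Hyperbolic Floer simple manifolds with the same Turaev torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Rasmussen and S.~Rasmussen asked whether infinitely many irreducible Floer simple manifolds can have the same Turaev torsion. In this paper, we show that they can, even if they are required to be hyperbolic. Such a family exists among the exteriors of knots of winding number $p$ in $S^{1}\times S^{2}$ if and only if $p\geq 5$. We also find one among the exteriors of null-homologous genus one knots in L--spaces.
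\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer homology of a rational homology sphere $Y$ satisfies $\dim \HF(Y)\geq |H_{1}(Y)|$, and Ozsv\'ath and Szab\'o call $Y$ an \emph{L--space} when equality holds \cite{OS05}. Boyer, Gordon and Watson conjectured that an irreducible rational homology sphere is an L--space exactly when its fundamental group is not left-orderable \cite{BGW}. Most known L--spaces are found by Dehn filling.

A 3-manifold $M$ with torus boundary is \emph{Floer simple} if at least two of its Dehn fillings are L--spaces. The exteriors of L--space knots in $S^{3}$ are the basic examples. J.~Rasmussen and S.~Rasmussen proved that the Turaev torsion $\tau(M)$, together with one slope in the interior of the set of L--space slopes, determines that set and the bordered Floer homology of $M$ \cite{RR}. Their work led to the proof of the conjecture above for graph manifolds \cite{HRRW}. In the introduction of \cite{RR} they asked how far the torsion is from determining $M$ itself: \emph{are there infinitely many irreducible Floer simple manifolds with the same Turaev torsion?}

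For L--space knots in $S^{3}$, Hedden and Watson conjectured that there are not \cite{HW}, and in genus one Ghiggini showed that only the trefoil occurs \cite{Gh}. In other settings, several twisting operations are known to preserve Floer homology. Boyer, Gordon and Watson twist along the rational longitude of the twisted $I$-bundle over the Klein bottle \cite{BGW}, which produces toroidal manifolds. Hedden and Watson twist the band of a ribbon knot \cite{HW}, which produces knots without L--space surgeries. Greene and Watson studied branched double covers of Kanenobu's knots \cite{GW}. These are closed L--spaces with first homology of order $25$, infinitely many of which are hyperbolic \cite{HoW}, but it is their Turaev torsion that tells them apart.

In this paper, we answer the question of \cite{RR} with hyperbolic examples.

\begin{theorem}
\label{thm:main}
There are infinitely many pairwise non-homeomorphic hyperbolic Floer simple manifolds with the same Turaev torsion.
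\end{theorem}

The examples can be found among knot exteriors in one closed manifold, namely $S^{1}\times S^{2}$. Knots in $S^{1}\times S^{2}$ with L--space surgeries have been studied in \cite{BBL, RR, NV, LN}. We determine the winding numbers for which the analogue of the Hedden--Watson conjecture fails for hyperbolic knots.

\begin{theorem}
\label{thm:winding}
Let $p$ be a positive integer. The following are equivalent.
\begin{itemize}
\item[(a)] There are infinitely many knots of winding number $p$ in $S^{1}\times S^{2}$ with L--space surgeries whose exteriors are hyperbolic, pairwise non-homeomorphic, and have the same Turaev torsion.
\item[(b)] $p\geq 5$.
\end{itemize}
\end{theorem}

For $p\neq 6$ the knots are easy to describe. Let $K(p,q;t)\subset S^{1}\times S^{2}$ be the closure of the $(p,q)$ torus braid on $p$ strands, with $t$ full twists added on $q$ adjacent strands.

\begin{theorem}
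\label{thm:braids}
Suppose that $p,q$ are coprime and $2\leq q\leq p-2$. Then every nontrivial surgery on $K(p,q;t)$ is an L--space. The exteriors of these knots are hyperbolic for $|t|\gg 0$, and each homeomorphism type occurs for only finitely many $t$. If $p$ divides $t$, the exterior has first homology $\langle x,y\mid xy=yx,\ x^{p}=y^{p}\rangle$ and Turaev torsion
\begin{equation}
\label{eq:seifert}
\frac{1-x^{p}}{(1-x)(1-y)}.
\end{equation}
\end{theorem}

The expression \eqref{eq:seifert} is the torsion of the Seifert fibered exterior of $K(p,q;0)$. Next, we consider null-homologous knots in L--spaces.

\begin{theorem}
\label{thm:genusone}
There are L--spaces $Y_{n}$ with $|H_{1}(Y_{n})|=9$ and null-homologous genus one knots $K_{n}\subset Y_{n}$, $n\geq 1$, whose exteriors are hyperbolic, Floer simple, pairwise non-homeomorphic, and have the same Turaev torsion.
\end{theorem}

The members of each family also have the same Floer dimension after gluing.

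\begin{corollary}
\label{cor:gluing}
In each family constructed for Theorems \ref{thm:winding}, \ref{thm:braids} and \ref{thm:genusone}, the boundaries of the exteriors $M_{n}$ can be identified so that the following holds. If $X$ is a 3-manifold with torus boundary and one of the manifolds $M_{n}\cup X$ is a rational homology sphere, then all of them are, and $\dim\HF(M_{n}\cup X)$ does not depend on $n$.
\end{corollary}

The main ingredient of the proofs is a two-cusped hyperbolic manifold containing a planar surface whose boundary curves are coherently oriented and lie on one cusp. Filling that cusp along the boundary slope creates a non-separating sphere. As in the twisting constructions recalled above, twisting along this slope then preserves the dimension of Floer homology. We show that it also preserves the Turaev torsion, provided that the other cusp is left unfilled. Each of our families has bounded volume and has torsion in its first homology, so we do not settle the question for manifolds with $H_{1}\cong\Z$.

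\medskip
{\bf Organization of the paper.} In Section \ref{sec:background}, we review the Turaev torsion and the facts about L--space slopes that we need. In Section \ref{sec:twist}, we study twisting along the boundary of a planar surface, and in Section \ref{sec:doubles} we describe the doubling construction that supplies such surfaces. In Section \ref{sec:braids}, we prove Theorem \ref{thm:braids}. In Section \ref{sec:tetra}, we prove Theorem \ref{thm:genusone} and treat winding number $6$. In Section \ref{sec:small}, we treat winding numbers at most $4$ and prove Theorem \ref{thm:winding}, Theorem \ref{thm:main} and Corollary \ref{cor:gluing}.

\medskip
{\bf Notation and Conventions.} All 3-manifolds are compact, connected and oriented. Such a manifold is \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. We write $M(\alpha)$ for the Dehn filling of $M$ along a slope $\alpha$ on one of its boundary tori, and $\Delta(\alpha,\beta)$ for the distance between two slopes. Singular homology has integer coefficients unless stated otherwise, and Floer homology has coefficients in $\F=\Z/2\Z$.

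\section{Turaev torsion and L--space slopes}
\label{sec:background}

In this section, $M$ denotes a 3-manifold with torus boundary and $b_{1}(M)=1$.

\subsection{The Turaev torsion}
Let $H=H_{1}(M)$. The Turaev torsion $\tau(M)$ is an element of the total ring of fractions of $\Z[H]$, defined up to multiplication by $\pm H$ \cite{Tu}. Suppose that $M$ is simple homotopy equivalent to the 2-complex of a presentation $\langle x_{1},\dots,x_{n}\mid r_{1},\dots,r_{n-1}\rangle$, and that $x_{1}$ has infinite order in $H$. Then
\begin{equation}
\label{eq:fox}
\tau(M)=\frac{\det\left(\partial r_{i}/\partial x_{j}\right)_{1\leq i\leq n-1,\ 2\leq j\leq n}}{x_{1}-1},
\end{equation}
where the Fox derivatives are mapped to $\Z[H]$.

\begin{definition}
Two such manifolds $M$ and $M'$ have \emph{the same Turaev torsion} if some isomorphism $H_{1}(M)\to H_{1}(M')$ carries $\tau(M)$ to $\tau(M')$.
\end{definition}

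In all of our examples, the isomorphism also commutes with the maps from the first homology of the boundary.

\subsection{L--space slopes}
The \emph{rational longitude} of $M$ is the unique slope $\lambda$ that has finite order in $H_{1}(M)$. There is a constant $c>0$ such that $|H_{1}(M(\alpha))|=c\,\Delta(\alpha,\lambda)$ for all $\alpha\neq\lambda$.

\begin{lemma}\cite[Proposition 2.1]{OS05}
\label{lem:triad}
Let $\alpha,\beta$ be oriented slopes with $\Delta(\alpha,\beta)=1$ whose intersection numbers with the rational longitude have the same sign. If $M(\alpha)$ and $M(\beta)$ are L--spaces, then so is $M(\alpha+\beta)$.
\end{lemma}

The following lemma is known; compare \cite[Section 7]{RR} and \cite{NV}. We include the short proof.

\begin{lemma}
\label{lem:sphere}
Let $\mu,\lambda$ be a basis of $H_{1}(\partial M)$, and suppose that $M(\lambda)$ contains a non-separating sphere. Then the manifolds $M(\mu+t\lambda)$, $t\in\Z$, are rational homology spheres with the same $|H_{1}|$ and the same $\dim\HF$. If one of them is an L--space, then $M(\alpha)$ is an L--space for all $\alpha\neq\lambda$.
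\end{lemma}

\begin{proof}
Since $b_{1}(M(\lambda))>0$, the slope $\lambda$ is the rational longitude. This proves the claim about $|H_{1}|$. Choose a closed curve $\eta\subset M$ that has nonzero intersection number with the sphere. There is an exact triangle relating the Floer homologies of $M(\lambda)$, $M(\mu+t\lambda)$ and $M(\mu+(t+1)\lambda)$, with coefficients in the Novikov field $\Lambda$ twisted by the Poincar\'e dual of $\eta$ \cite{AP}. The first group vanishes, because the twisting class is nonzero on an embedded sphere \cite{Ni}. For a rational homology sphere the twisted group is $\HF\otimes_{\F}\Lambda$. Hence $\dim\HF(M(\mu+t\lambda))$ does not depend on $t$.

Up to sign, every slope other than $\lambda$ is a nonnegative combination of $\mu+t\lambda$ and $\mu+(t+1)\lambda$ for some $t$. So the last claim follows by repeated use of Lemma \ref{lem:triad}.
\end{proof}

If $K\subset S^{1}\times S^{2}$ has winding number $p>0$, then a surgery at distance one from the meridian has first homology of order $p^{2}$. We will also use the following result.

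\begin{theorem}\cite[Section 7]{RR}
\label{thm:isbraid}
A knot in $S^{1}\times S^{2}$ with an L--space surgery is isotopic to a closed braid, that is, to a knot transverse to all the spheres $\{\ast\}\times S^{2}$.
\end{theorem}

\section{Twist families and doubles}

\subsection{Twisting along the boundary of a planar surface}
\label{sec:twist}

\begin{proposition}
\label{prop:twist}
Let $N$ be a hyperbolic 3-manifold with two boundary tori $T$ and $T'$, and let $\mu,\lambda$ be a basis of $H_{1}(T)$. Suppose that $N$ contains a properly embedded connected planar surface whose boundary consists of $k\geq 1$ coherently oriented curves of slope $\lambda$ on $T$. Put $M_{t}=N(\mu+t\lambda)$, and suppose that $M_{0}$ is Floer simple.
\begin{itemize}
\item[(a)] Let $X$ be a 3-manifold with torus boundary, glued to $T'$. If one of the manifolds $M_{t}\cup X$ is a rational homology sphere, then all are, and they have the same $|H_{1}|$ and the same $\dim\HF$. In particular, all the $M_{t}$ have the same L--space slopes.
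\item[(b)] If $k$ divides $t$, then $M_{t}$ and $M_{0}$ have the same Turaev torsion.
\item[(c)] The manifold $M_{t}$ is hyperbolic for $|t|\gg0$, and each homeomorphism type occurs for only finitely many $t$.
\end{itemize}
\end{proposition}

\begin{proof}
The planar surface caps off to a sphere in $N(\lambda)$. This sphere has intersection number $\pm k$ with the core of the filling, so it is non-separating. Part (a) follows by applying Lemma \ref{lem:sphere} to $N\cup X$. Part (c) follows from Thurston's Dehn surgery theorem \cite{Th}: for $|t|\gg0$ the core of the filling is a geodesic in $M_{t}$, and its length tends to $0$.

Now we prove (b). Since $k\lambda=0$ in $H_{1}(N)$, for all $t\in k\Z$ the group $H_{1}(M_{t})$ is the same quotient $H=H_{1}(N)/\langle\mu\rangle$. We write $H$ multiplicatively.

Remove from $N$ an open neighborhood of an arc joining $T$ to $T'$, and call the result $N^{\circ}$. For any slope $\alpha$ on $T$, the filling $N(\alpha)$ is obtained from $N^{\circ}$ by attaching a single 2-handle along a curve of slope $\alpha$ in the punctured torus $T\cap N^{\circ}$. Since $\chi(N^{\circ})=-1$, the manifold $N^{\circ}$ is simple homotopy equivalent to the 2-complex of a presentation $\langle x_{1},\dots,x_{n}\mid r_{1},\dots,r_{n-2}\rangle$. Number the generators so that $x_{1}$ has infinite order in $H$. Represent the standard generators $\mu,\lambda$ of the fundamental group of the punctured torus by words in the $x_{j}$. Adding the relator $\lambda^{t}\mu$ gives a 2-complex for $M_{t}$, and adding the relator $\lambda$ gives one for $N(\lambda)$. Let $D_{t}$ and $D_{\infty}$ be the corresponding determinants in \eqref{eq:fox}, both computed in $\Z[H]$.

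Put $\nu=1+\lambda+\dots+\lambda^{k-1}\in\Z[H]$. For $t\in k\Z$ we have
$$\frac{\partial(\lambda^{t}\mu)}{\partial x_{j}}=\frac{t}{k}\,\nu\,\frac{\partial\lambda}{\partial x_{j}}+\frac{\partial\mu}{\partial x_{j}},\qquad\textup{so}\qquad D_{t}=D_{0}+\frac{t}{k}\,\nu D_{\infty}.$$
Since $\nu\lambda=\nu$, it suffices to prove that $D_{\infty}$ maps to $0$ in $\Z[H/\langle\lambda\rangle]$.

Note that $H/\langle\lambda\rangle$ is a quotient of $H_{1}(N(\lambda))$. We have $N(\lambda)=M'\#(S^{1}\times S^{2})$ with $\partial M'=T'\neq\emptyset$. Thus $N(\lambda)$ is the boundary connected sum of $M'$ and a punctured $S^{1}\times S^{2}$, and it is homotopy equivalent to $M'\vee S^{1}\vee S^{2}$. So for every ring homomorphism from $\Z[H/\langle\lambda\rangle]$ to a field, the second twisted homology of $N(\lambda)$ is nonzero. This means that the rows of its Fox matrix become linearly dependent, and $D_{\infty}$ maps to $0$. The ring $\Z[H/\langle\lambda\rangle]$ embeds in a product of fields, so $D_{t}=D_{0}$. By \eqref{eq:fox}, $\tau(M_{t})=\tau(M_{0})$.
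\end{proof}

We verify the hyperbolicity hypothesis by the following criterion.

\begin{lemma}
\label{lem:hyp}
Let $N$ be an irreducible 3-manifold bounded by tori in which every incompressible torus is boundary parallel. Suppose that $N$ contains a connected two-sided incompressible surface that has negative Euler characteristic and misses some component of $\partial N$. Then $N$ is hyperbolic.
\end{lemma}

\begin{proof}
By Thurston's hyperbolization theorem \cite{Th}, $N$ is hyperbolic or Seifert fibered. In the second case the surface would be isotopic to a vertical or a horizontal one. A vertical surface has Euler characteristic $0$, and a horizontal surface meets every boundary component.
\end{proof}

\subsection{Doubles}
\label{sec:doubles}
Let $E$ be a 3-manifold, and let $A=A_{1}\cup\dots\cup A_{m}$ be a union of disjoint annuli in $\partial E$. We write $D(E,A)$ for the double of $E$ along $\partial E\setminus\operatorname{int}A$. Each $A_{i}$ doubles to a boundary torus. On this torus, let $\mu_{i}$ be the core of $A_{i}$ and let $\lambda_{i}$ be the double of a spanning arc of $A_{i}$. The following properties are immediate from the construction.
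\begin{itemize}
\item[(D1)] Filling along $\mu_{i}$ gives $D(E',A\setminus A_{i})$, where $E'$ is $E$ with a 2-handle attached along $A_{i}$. The core of the filling is the double of the cocore of the handle.
\item[(D2)] Filling along $\lambda_{i}$ gives $D(E,A\setminus A_{i})$. More generally, filling along $\lambda_{i}+r\mu_{i}$ amounts to gluing the two copies of $A_{i}$ by the $r$-th power of a Dehn twist.
\item[(D3)] A properly embedded disk in $E$ that meets $A$ in spanning arcs doubles to a planar surface. This surface has one boundary curve of slope $\lambda_{i}$ for each arc in $A_{i}$. These curves are coherently oriented if the arcs are.
\end{itemize}

\begin{lemma}
\label{lem:seifert}
Let $V$ be a solid torus, let $A\subset\partial V$ be an annulus that winds $p\geq2$ times around $V$, and put $J=D(V,A)$.
\begin{itemize}
\item[(a)] The doubled meridian disks of $V$ are the fibers of a fibration $J\to S^{1}$. The fiber $F$ is a sphere with $p$ holes, and the monodromy $\phi$ is a rotation of order $p$. Every $\phi$-invariant multicurve of non-contractible curves in $F$ is boundary parallel.
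\item[(b)] We have $J(\lambda)=S^{1}\times S^{2}$, and all other fillings of $J$ are L--spaces.
\item[(c)] The Turaev torsion of $J$ is \eqref{eq:seifert}.
\end{itemize}
\end{lemma}

\begin{proof}
Fiber $V$ by circles parallel to the core of $A$. This doubles to a Seifert fibration of $J$ over the disk with two singular fibers of order $p$, and the doubled meridian disks are horizontal. Such a Seifert manifold contains no essential torus, while an invariant multicurve with a non-peripheral component would give one. This proves (a).

By (D2), $J(\lambda)$ is the double of $V$. By (D1), $J(\mu)$ is the double of a punctured lens space, which is an L--space. So (b) follows from Lemma \ref{lem:sphere}. Finally, $J$ is the union of two solid tori along an annulus, so it collapses to a 2-complex with presentation $\langle x,y\mid x^{p}y^{-p}\rangle$. Now (c) follows from \eqref{eq:fox}.
\end{proof}

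We write $J_{3}$ for this manifold when $p=3$. It is the mapping torus of any orientation-preserving homeomorphism of a pair of pants that permutes the boundary circles cyclically.

\section{Floer simple manifolds with the same Turaev torsion}

\subsection{Twisted torus braids}
\label{sec:braids}
Fix coprime integers $p,q$ with $2\leq q\leq p-2$. Let $\Sigma$ be the torus $\R^{2}/\Z^{2}$ with a small open disk about the origin removed, and let $E=\Sigma\times[0,1]$. Let $A_{0}\subset\Sigma\times\{0\}$ and $A_{1}\subset\Sigma\times\{1\}$ be thin straight annuli with directions $(p,q)$ and $(0,1)$, respectively. Define
$$N=D(E,A_{0}\cup A_{1}).$$

Attaching a 2-handle to $E$ along $A_{1}$ gives a solid torus $V$. Its boundary is the union of $\Sigma\times\{0\}$ and a disk, so we identify it with $\R^{2}/\Z^{2}$. The meridian has direction $(0,1)$, and $A_{0}$ winds $p$ times around $V$. By (D1), $N(\mu_{1})$ is the manifold $J=D(V,A_{0})$ of Lemma \ref{lem:seifert}. Let $c\subset J$ be the core of this filling.

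\begin{lemma}
\label{lem:curve}
The knot $c$ is isotopic to a curve in a fiber $F$ that separates $q$ adjacent holes from the other $p-q$. The framing given by $F$ is $\lambda_{1}$.
\end{lemma}

\begin{proof}
The knot $c$ is the double of the cocore $\gamma$ of the 2-handle. Let $b\subset\Sigma$ be the properly embedded arc with direction $(1,0)$. The disk $b\times[0,1]$ crosses $A_{1}$ once, so it shows that $\gamma$ is parallel to a straight segment in $\partial V$ with displacement vector $(1-\epsilon)(1,0)$. This segment has its endpoints off $A_{0}$ and crosses $A_{0}$ exactly $q$ times.

Slide the terminal point of the segment parallel to $A_{0}$, so that the displacement vector becomes
$$(1-\epsilon)\left(1-s,\ -sq/p\right),\qquad 0\leq s\leq1.$$
Both coordinates have absolute value less than $1$, so the segment stays embedded. Its endpoints stay off $A_{0}$, and the number of crossings with $A_{0}$ does not change. At $s=1$ the segment lies on a meridian. Pushing these segments into $V$ gives an isotopy of $\gamma$, and of its disk of parallelism, into a meridian disk. There $\gamma$ is a chord that cuts off $q$ of the $p$ arcs in which the meridian disk meets $A_{0}$. The lemma follows by doubling, using (D3) for the framing.
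\end{proof}

The next argument is in the spirit of Long and Morton \cite{LM}.

\begin{lemma}
\label{lem:Nhyp}
The manifold $N$ is hyperbolic.
\end{lemma}

\begin{proof}
We regard $N$ as the exterior of $c\subset F$ in $J$. Since $2\leq q\leq p-2$, the curve $c$ is neither contractible nor boundary parallel in $F$. In particular it does not lie in a ball, so $N$ is irreducible. The two components of $F\cap N$ are incompressible.

Let $T\subset N$ be an incompressible torus, isotoped to meet $F\cap N$ in as few circles as possible. These circles are non-contractible in both surfaces. There is at least one, since $J$ cut along $F$ is the handlebody $F\times[0,1]$. They cut $T$ into incompressible annuli in $F\times[0,1]$. By \cite{Wa}, each annulus is either vertical or parallel to an annulus $B\subset F\times\{0,1\}$. In the second case $B$ contains $c$, since otherwise we could reduce $|T\cap F|$. So both boundary circles of a non-vertical annulus are isotopic to $c$ in $F$.

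Suppose that both kinds of annuli occur. Then some chain of $j\geq1$ vertical annuli joins two non-vertical ones. Its circles are disjoint and represent $c,\phi(c),\dots,\phi^{j}(c)=c$. This contradicts Lemma \ref{lem:seifert}(a).

If all the annuli are vertical, then $T\cap F$ is an invariant multicurve, so it is boundary parallel. Then $T$ is parallel to $\partial J$ by a collar that misses $c$. If none is vertical, then $T$ can be isotoped in $N$ into a tubular neighborhood of $c$, so it is parallel to the other boundary torus. Finally, a fiber disjoint from $c$ is incompressible and misses a component of $\partial N$. Hence Lemma \ref{lem:hyp} applies.
\end{proof}

\textbf{Proof of Theorem \ref{thm:braids}:} Put $M_{t}=N(\mu_{1}+t\lambda_{1})$. By Lemma \ref{lem:curve}, $M_{t}$ is obtained from $J$ by composing the monodromy with $t$ Dehn twists along a curve around $q$ adjacent holes. The rotation $\phi$ moves each hole by $q$ steps. So, after possibly reversing the orientation and the sign of $t$, the manifold $M_{t}$ is the exterior of $K(p,q;t)$, with meridian $\lambda_{0}$.

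Let $b'\subset\Sigma$ be the properly embedded arc with direction $(p,q)$. The disk $b'\times[0,1]$ misses $A_{0}$ and crosses $A_{1}$ exactly $p$ times, always in the same direction. By (D3), its double is a planar surface whose boundary consists of $p$ coherently oriented curves of slope $\lambda_{1}$. By Lemma \ref{lem:Nhyp} and Lemma \ref{lem:seifert}(b), Proposition \ref{prop:twist} applies with $k=p$ and $M_{0}=J$. The theorem now follows from Lemma \ref{lem:seifert}(b) and (c). \qed

\subsection{Examples from the tetrahedral graph}
\label{sec:tetra}
Let $G\subset S^{2}\subset S^{3}$ be a connected plane graph. The boundary of its exterior $E$ is a union of planar surfaces, one for each vertex, and annuli, one for each edge. Let $D(G)$ be the double of $E$ along the vertex surfaces. It has a boundary torus with slopes $\mu_{e},\lambda_{e}$ for each edge $e$. By (D1) and (D2), filling along $\mu_{e}$ deletes $e$, and filling along $\lambda_{e}$ contracts $e$ if it is not a loop. By (D3), each face doubles to a planar surface with boundary slopes $\lambda_{e}$. This description of deletion and contraction by Dehn filling is the one used for chainmail links in \cite{Ag}.

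From now on, $G$ is the complete graph with vertices $v_{0},v_{1},v_{2},v_{3}$, drawn with $v_{0}$ inside the triangle $v_{1}v_{2}v_{3}$. For $i\in\{1,2,3\}$, read modulo $3$, let $e_{i}$ be the edge from $v_{0}$ to $v_{i}$, with slopes $\mu_{i},\lambda_{i}$. Orient $\lambda_{i}$ along $e_{i}$ in the first copy of $E$, and orient $\mu_{i}$ so that $\mu_{i}\cdot\lambda_{i}=1$. Let $\ell_{i}$ be the slope $\lambda_{e}$ of the edge from $v_{i}$ to $v_{i+1}$, oriented in the same way.

The manifold $D(G)$ contains the following pairs of pants: the vertex surface $S$ of $v_{0}$, the doubles $R_{i}$ of the faces $v_{0}v_{i}v_{i+1}$, and the double $Q$ of the outer face. With suitable orientations,
\begin{equation}
\label{eq:boundaries}
\partial S=\mu_{1}+\mu_{2}+\mu_{3},\qquad \partial R_{i}=\lambda_{i}+\ell_{i}-\lambda_{i+1},\qquad \partial Q=\ell_{1}+\ell_{2}+\ell_{3}.
\end{equation}
The surface $Q$ is disjoint from $S$ and the $R_{i}$.

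For the rest of this section, $(r,s)$ is $(1,1)$ or $(2,-2)$. Let $W_{r,s}$ be obtained from $D(G)$ by filling along $\lambda_{2}+r\mu_{2}$ and $\lambda_{3}+s\mu_{3}$. Cut $W_{r,s}$ along $Q$, and reglue by an orientation-preserving homeomorphism of $Q$ that permutes its boundary circles cyclically. Call the result $N_{r,s}$. The tori of the three outer edges merge into one torus $T$, on which the $\ell_{i}$ become parallel, coherently oriented curves. We denote their slope by $\lambda$. The other boundary component of $N_{r,s}$ is the torus of $e_{1}$.

\begin{lemma}
\label{lem:Whyp}
The manifold $N_{r,s}$ is hyperbolic.
\end{lemma}

\begin{proof}
It suffices to prove that $W_{r,s}$ is hyperbolic. Indeed, $Q$ is then incompressible, since its boundary curves are essential in the cusps. By a theorem of Adams \cite{Ad}, it is isotopic to a totally geodesic surface, and cutting and regluing along it gives a hyperbolic manifold again.

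We first identify $W_{r,s}$. Contracting $e_{2}$ and $e_{3}$ turns $G$ into a plane graph with two vertices $v_{1}$ and $v$, three edges joining them, and a loop at $v$ coming from $v_{2}v_{3}$. So $E$ is $P\times[0,1]$ with a trivial arc removed, where $P$ is a pair of pants and the arc has both ends in $P\times\{1\}$. Let $a$ and $b$ be the boundary circles of $P$ coming from $v_{1}v_{2}$ and $v_{1}v_{3}$, oriented so that the third one is $ab$. The trivial arc is parallel to the middle part of a simple arc $\delta\subset P$ from $a$ to $b$. The curve $\mu_{2}$ surrounds $a$ and the nearer end of the trivial arc, and $\mu_{3}$ surrounds $b$ and the other end.

By (D2), $W_{r,s}$ is obtained by gluing two copies of $E$, with $r$ twists along $\mu_{2}$ and $s$ twists along $\mu_{3}$. These twists push the two ends of the arc around $a$ and $b$. Hence $W_{r,s}$ is the exterior of a knot $\kappa\subset P\times I\subset P\times S^{1}$. It spirals upward $r$ times around $a$, crosses along $\delta$, descends along a spiral that winds $s$ times around $b$ when read upward, and returns along $\delta$.

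We need two consequences of this description. First, $\kappa$ represents $w=a^{r}b^{-s}$ in the free group $\pi_{1}(P)$, up to inversion and conjugacy. The words $ab^{-1}$ and $a^{2}b^{2}$ are not proper powers, and they are not conjugate to powers of $a$, $b$ or $ab$. Second, $\kappa$ lies on the boundary of a slightly smaller copy of $P\times I$, with the spirals on its vertical sides. Therefore
\begin{equation}
\label{eq:amalgam}
\pi_{1}(P\times I\setminus\kappa)\cong\pi_{1}(P)\ast_{\langle w\rangle}\Z^{2},
\end{equation}
where $\Z^{2}$ is the peripheral subgroup of $\kappa$.

Since $w\neq1$, the manifold $W_{r,s}$ is irreducible. Let $P_{0}$ be a fiber $P\times\{\ast\}$ outside $P\times I$. Let $T_{0}\subset W_{r,s}$ be an incompressible torus that meets $P_{0}$ minimally.

Suppose first that $T_{0}\cap P_{0}=\emptyset$. As $w$ is not a proper power, $\langle w\rangle$ is malnormal in $\pi_{1}(P)$. So no nontrivial element fixes a line in the Bass--Serre tree of \eqref{eq:amalgam}. It follows that $\pi_{1}(T_{0})\cong\Z^{2}$ fixes a vertex, and so it is conjugate into the peripheral subgroup. Then $T_{0}$ is boundary parallel \cite{Wa}.

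Otherwise, $P_{0}$ cuts $T_{0}$ into incompressible annuli in a product $P\times[0,1]$, whose boundary circles are peripheral in $P$. Each annulus is parallel into the boundary of the product across a solid torus with core $a$, $b$ or $ab$. This solid torus cannot contain $\kappa$. By minimality all the annuli are vertical, and $T_{0}$ is parallel to a component of $\partial P\times S^{1}$ in $W_{r,s}$.

Now Lemma \ref{lem:hyp}, applied with the surface $P_{0}$, shows that $W_{r,s}$ is hyperbolic.
\end{proof}

\begin{lemma}
\label{lem:fillings}
Let $\mu$ be any slope on $T$ with $\Delta(\mu,\lambda)=1$, and let $M=N_{r,s}(\mu)$.
\begin{itemize}
\item[(a)] $M(\mu_{1})$ is a filling of $J_{3}$ along a slope at distance $|r+s|$ from its rational longitude.
\item[(b)] $M(\lambda_{1})$ is an L--space with first homology of order $9|rs|$.
\end{itemize}
\end{lemma}

\begin{proof}
If $C$ is the outer triangle, then $D(C)=Q\times S^{1}$, and the regluing turns it into $J_{3}$. Suppose that $G'$ is obtained from $C$ by adding edges inside it, parallel to its sides. Each new edge $e$ bounds a bigon with a side. The bigon doubles to an annulus that is disjoint from $Q$ and joins $\lambda_{e}$ to some $\ell_{i}$. So the regluing turns $D(G')$ into $J_{3}$ with some copies of $\lambda$ removed from a collar of the boundary. In other words, we get
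\begin{equation}
\label{eq:collar}
J_{3}\cup(B\times S^{1}),
\end{equation}
where $B$ is a planar surface. The circle fiber has slope $\lambda$ on $T$, has slope $\lambda_{e}$ on the torus of $e$, and is glued to the rational longitude of $J_{3}$.

(a) After we delete $e_{1}$, the vertex surface of $v_{0}$ is an annulus joining $\mu_{2}$ to $\mu_{3}$. Twisting along it carries the filling slopes $(\lambda_{2}+r\mu_{2},\ \lambda_{3}+s\mu_{3})$ to $(\lambda_{2},\ \lambda_{3}+(r+s)\mu_{3})$. After we contract $e_{2}$, the edge $e_{3}$ is parallel to $v_{2}v_{3}$, so we are in the situation \eqref{eq:collar} with $B$ a pair of pants. Filling along $\mu$ turns $B\times S^{1}$ into a collar. The remaining slope has distance $|r+s|$ from the fiber, which proves (a).

(b) After we contract $e_{1}$, the edges $e_{2}$ and $e_{3}$ are parallel to sides of $C$. Let $Y(\alpha,\beta)$ be the result of filling \eqref{eq:collar} along $\mu$ and along slopes $\alpha,\beta$ on the tori of $e_{2},e_{3}$. If $\Delta(\alpha,\lambda_{2})=\Delta(\beta,\lambda_{3})=1$, then $B\times S^{1}$ becomes a solid torus whose meridian meets the fiber once. By Lemma \ref{lem:seifert}(b), $Y(\alpha,\beta)$ is then an L--space with $|H_{1}|=9$. This covers the case $(r,s)=(1,1)$.

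The slopes $\lambda_{2}$ and $\lambda_{3}$ are homologous to $\pm\lambda$, so they have finite order. Thus each is the rational longitude when only its torus is left unfilled. By Lemma \ref{lem:triad} applied to $\mu_{2}$ and $\mu_{2}+\lambda_{2}$, the manifold $Y(2\mu_{2}+\lambda_{2},\beta)$ is an L--space with $|H_{1}|=18$ for $\beta=\mu_{3}$ and for $\beta=\mu_{3}-\lambda_{3}$. Applying it again to these two slopes, we see that $Y(2\mu_{2}+\lambda_{2},2\mu_{3}-\lambda_{3})$ is an L--space with $|H_{1}|=36$. This is the case $(r,s)=(2,-2)$.
\end{proof}

\textbf{Proof of Theorem \ref{thm:genusone}:} Put $M_{t}=N_{1,1}(\mu+t\lambda)$. By Lemma \ref{lem:fillings} and Lemma \ref{lem:seifert}(b), both $M_{t}(\mu_{1})$ and $M_{t}(\lambda_{1})$ are L--spaces, and the second has $|H_{1}|=9$. So Proposition \ref{prop:twist} applies to $N_{1,1}$, with the planar surface $Q$ and $k=3$. It gives infinitely many $t\in3\Z$ for which the $M_{t}$ are hyperbolic, Floer simple, pairwise non-homeomorphic, and have the same Turaev torsion.

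It remains to show that the core of the filling $M_{t}(\lambda_{1})$ is null-homologous and has genus one. Each of $R_{1}$ and $R_{3}$ meets $S$ in one arc. These two arcs do not disconnect $S$, and neither one disconnects $R_{1}$ or $R_{3}$. So the oriented cut-and-paste sum of $S$, $-R_{1}$ and $R_{3}$ is a connected surface with Euler characteristic $-3$. By \eqref{eq:boundaries}, its boundary consists of the five curves
$$\mu_{1}-2\lambda_{1},\qquad \mu_{2}+\lambda_{2},\qquad \mu_{3}+\lambda_{3},\qquad -\ell_{1},\qquad \ell_{3}.$$
The second and third bound meridian disks of the fillings, and the last two cobound an annulus in $T$. Adding these gives a once-punctured torus in $M_{t}$. Its boundary slope $\mu_{1}-2\lambda_{1}$ has distance one from $\lambda_{1}$, so it is a Seifert surface for the core. The genus is not zero, because $M_{t}$ is hyperbolic. \qed

\begin{proposition}
\label{prop:six}
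Statement \textup{(a)} of Theorem \ref{thm:winding} holds for $p=6$.
\end{proposition}

\begin{proof}
Put $M_{t}=N_{2,-2}(\mu+t\lambda)$. By Lemma \ref{lem:fillings}(a) and Lemma \ref{lem:seifert}(b), $M_{t}(\mu_{1})=S^{1}\times S^{2}$. By Lemma \ref{lem:fillings}(b), the core of this filling has a distance one surgery that is an L--space with $|H_{1}|=36$. So its winding number is $6$, and $M_{t}$ is Floer simple by Lemma \ref{lem:sphere}. Now apply Proposition \ref{prop:twist} with the planar surface $Q$.
\end{proof}

\subsection{Small winding numbers}
\label{sec:small}

\begin{proposition}
\label{prop:small}
Among the exteriors of knots in $S^{1}\times S^{2}$ that have winding number $p\leq4$ and an L--space surgery, only finitely many hyperbolic manifolds have any given Turaev torsion.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:isbraid}, such an exterior $M$ is the mapping torus of a homeomorphism $\psi$ of a sphere $F$ with $p$ holes that permutes the holes cyclically. If $p\leq3$, then $\psi$ has finite order up to isotopy, and $M$ is not hyperbolic.

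Suppose that $p=4$. The double cover of the sphere branched over the four holes is a torus. Lifting defines a surjection from the mapping class group of the four-punctured sphere to $PSL_{2}(\Z)$, with kernel of order $4$ \cite[Section 2.2]{FM}. Let $\pm\Psi$ be the image of $\psi$. If $M$ is hyperbolic, then $|\operatorname{tr}\Psi|>2$.

We have $H_{1}(M)\cong\Z\oplus\Z/4\Z$, where each boundary circle of $F$ generates the torsion subgroup. Let $\rho\colon H_{1}(M)\to\{\pm u^{n}\mid n\in\Z\}\subset\Q(u)$ be any surjective homomorphism. It sends each boundary circle of $F$ to $-1$. The twisted homology of $F$ is therefore concentrated in degree $1$, where it is the first homology of the covering torus. By the formula for the torsion of a mapping torus \cite{Tu},
$$\rho(\tau(M))=\pm u^{n}\left(u^{2}\pm(\operatorname{tr}\Psi)u+1\right)$$
for some $n$. Hence $\tau(M)$ determines $|\operatorname{tr}\Psi|$. There are finitely many conjugacy classes in $SL_{2}(\Z)$ with a given trace of absolute value greater than $2$. So there are finitely many possibilities for the conjugacy class of $\psi$, and thus for $M$.
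\end{proof}

\textbf{Proof of Theorem \ref{thm:winding}:} Proposition \ref{prop:small} shows that (a) implies (b). If $p=5$ or $p\geq7$, then $\Z/p\Z$ has a unit other than $\pm1$. So there is an integer $q$ coprime to $p$ with $2\leq q\leq p-2$, and (a) follows from Theorem \ref{thm:braids}. The case $p=6$ is Proposition \ref{prop:six}. \qed

\medskip

\textbf{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:gluing}:} Theorem \ref{thm:main} follows from either Theorem \ref{thm:braids} or Theorem \ref{thm:genusone}. Every family above was obtained from Proposition \ref{prop:twist}, so its members have the common boundary $T'$. The corollary is part (a) of that proposition. \qed

\end{document}
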